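\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{{\restriction}}
\newcommand{\force}{\Vdash}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cof}{Cof}

\title{Mutual Stationarity at the $\aleph_n$'s\\ (an ultrafilter-based method)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben-Neria's theorem that, consistently, every sequence of stationary subsets of the $\aleph_n$'s of a fixed cofinality is mutually stationary. The proof uses ultrafilters in intermediate models in place of ideals and generic elementary embeddings. It requires only infinitely many strongly compact cardinals, where the original uses supercompact ones.
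\end{abstract}

\section{Introduction}\label{section-0}

Stationarity in a regular cardinal can be expressed in terms of elementary substructures. Foreman and Magidor (\cite{ForMag}) used this to define stationarity for sequences of sets below a singular cardinal. We need their notion only for sequences of length $\omega$.

\begin{definition}
Let $\la \kappa_n \mid n<\omega\ra$ be an increasing sequence of uncountable regular cardinals with supremum $\kappa_\omega$. A sequence of sets $S_n\subseteq\kappa_n$ is \emph{mutually stationary} if every algebra $\A$ on $\kappa_\omega$ has an elementary substructure $X$ such that $\sup(X\cap\kappa_n)\in S_n$ for all $n$.
\end{definition}

Foreman and Magidor proved that stationary sets of points of countable cofinality always form a mutually stationary sequence, and that in $L$ the corresponding statement for cofinality $\omega_1$ fails at the $\aleph_n$'s. They asked whether this failure can be avoided.

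\begin{question}
Can it be that, whenever $S_n\subseteq\omega_n\cap\cof(\omega_1)$ is stationary for each $n\geq 2$, the sets $S_n$ are mutually stationary?
\end{question}

Ben-Neria (\cite{BN}) gave a positive answer, for all the cofinalities $\omega_k$ at once, from infinitely many supercompact cardinals. Since supercompact cardinals are strongly compact, his theorem is contained in the following one.

\begin{theorem}\label{thm-main}
If there are infinitely many strongly compact cardinals, then the following holds in a forcing extension. For every $k<\omega$, every sequence $\la S_n\mid k<n<\omega\ra$ of stationary sets $S_n\subseteq\omega_n\cap\cof(\omega_k)$ is mutually stationary.
\end{theorem}

Before \cite{BN}, mutual stationarity had been obtained along a Prikry sequence by Cummings, Foreman and Magidor (\cite{CFM}), and on every other $\aleph_n$, in cofinality $\omega_1$, by Koepke (\cite{Koe}). Koepke and Welch (\cite{KoeWel}) showed that the property for consecutive $\aleph_n$'s yields an inner model with measurable cardinals of high Mitchell order. More recently, Adkisson and Sinapova (\cite{AdkSin}) combined it with the tree property at $\aleph_{\omega+1}$ and, separately, with the failure of SCH at $\aleph_\omega$. Adolf and Ben-Neria (\cite{AdoBN}) proved an analogue for successors of singular cardinals.

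We use the same iteration of Levy collapses as \cite{BN}. There the witnessing substructure is built in the final model, where the large cardinals have been collapsed and ideals have to stand in for them. This requires lifting supercompact embeddings by means of an absorption theorem and master conditions, deriving ideals from the lifted embeddings, showing that their positive sets have closed dense subsets, and constructing homogeneous sets from those. None of these steps is needed here. We build the substructure together with a condition, one piece of the forcing at a time. The pieces are cut so that the first $n$ of them already decide the relevant information about $\kappa_{n-1}$, while leaving $\kappa_n$ strongly compact. A single ultrafilter then takes care of $S_n$.

Several ingredients are borrowed. The plan of taking the union of an $\omega$-chain of end-extensions is from \cite{BN}. So is Lemma \ref{lem-trim}, which we reprove, and the pair $(r,\delta)$ of Lemma \ref{lem-pair} is a counterpart of the pair $(r,\gamma)$ that defines the ideals there. End-extending a structure by a point lying in all its measure one sets is folklore. Following this by a generic condition is familiar from Shelah's proofs of strong forms of Chang's Conjecture and of semiproperness after Levy collapses (\cite[Chapters XII and XIII]{She}). Our contribution is to apply this device to an ultrafilter on pairs of conditions and ordinals, and to cut the collapses so that it can be iterated.

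\medskip
\textbf{Organization of the paper - } The remainder of this section collects standard background. The first part of Section \ref{section-1} shows how to handle one stationary set, and the second part iterates this step and proves Theorem \ref{thm-main}.

\subsection{Preliminaries}

We write $\cof(\mu)$ for the class of ordinals of cofinality $\mu$. An algebra is a structure with countably many finitary functions. As in \cite{BN}, $q\geq p$ means that the condition $q$ is stronger than $p$. A poset is $\lambda$-closed if its increasing sequences of length less than $\lambda$ have upper bounds. Thus a $\mu^+$-closed poset adds no $\mu$-sequences of ground model sets.

\medskip
\textbf{Strongly compact cardinals - }
An uncountable regular cardinal $\kappa$ is strongly compact if every $\kappa$-complete filter, on any set, extends to a $\kappa$-complete ultrafilter. Such a cardinal is inaccessible. By the Levy--Solovay theorem, it remains strongly compact after any forcing of size less than $\kappa$ (see \cite[Chapters 20 and 21]{Jech}).

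\medskip
\textbf{Iterated collapses - }
Let $\vec\kappa=\la\kappa_n\mid n<\omega\ra$ be increasing, with $\kappa_0$ regular and $\kappa_n$ inaccessible for $n\geq1$. Let $\po=\po(\vec\kappa)$ be the full support iteration of the Levy collapses $\Col(\kappa_n,<\kappa_{n+1})$. Write $\po_n$ for its first $n$ steps and $G_n$ for the part of a generic filter $G\subseteq\po$ in $\po_n$. Sizes of posets are understood up to forcing equivalence.

The following properties are standard (see \cite{Cum} or \cite{Jech}). The poset $\po$ is $\kappa_0$-closed. For $n\geq1$, $\po_n$ has size $\kappa_n$ and is $\kappa_n$-c.c., and $V[G]$ is a generic extension of $V[G_n]$ by the poset $\po(\la\kappa_m\mid m\geq n\ra)$ of $V[G_n]$. The cardinal $\kappa_n$ is $\kappa_0^{+n}$ both in $V[G_n]$ and in $V[G]$.

We shall also stop the iteration in the middle of a collapse. For $\kappa_n<\beta<\kappa_{n+1}$ let
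\[ \po\uhr\beta=\po_n*\Col(\kappa_n,<\beta). \]
This is a regular suborder of $\po$. We write $p\uhr\beta$ for the natural restriction of $p\in\po$ to it, and $G\uhr\beta$ for the induced generic filter.

\begin{fact}\label{fact-cuts}${}$
\begin{enumerate}
\item If $\kappa_n<\beta<\kappa_{n+1}$, then $|\po\uhr\beta|<\kappa_{n+1}$.
\item Every subset of $\kappa_n$ in $V[G]$ lies in $V[G\uhr\beta]$ for some $\beta\in(\kappa_n,\kappa_{n+1})$.
\item If $\kappa_{n-1}<\beta<\kappa_n<\gamma<\kappa_{n+1}$, then $\po\uhr\gamma$ is equivalent to $\po\uhr\beta$ followed by a $\kappa_{n-1}$-closed poset.
\end{enumerate}
\end{fact}

\begin{proof}
(1) holds because $\kappa_{n+1}$ is inaccessible. For (2), the set lies in $V[G_{n+1}]$ by the closure of the rest of the iteration. Over $V[G_n]$, the poset $\Col(\kappa_n,<\kappa_{n+1})$ is $\kappa_{n+1}$-c.c., so a nice name for the set mentions fewer than $\kappa_{n+1}$ conditions, and these all lie in one $\Col(\kappa_n,<\beta)$. For (3), the collapse $\Col(\kappa_{n-1},<\kappa_n)$ is the product of its parts below and above $\beta$, so the poset in question is $\Col(\kappa_{n-1},[\beta,\kappa_n))*\Col(\kappa_n,<\gamma)$.
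\end{proof}

\textbf{Closed substructures - }
Let $\mu$ be an infinite regular cardinal. Throughout, $\theta$ is a regular cardinal much larger than the cardinals and posets under discussion. A \emph{$\mu$-model} is a structure $M\prec H_\theta$ such that $|M|=\mu$, $\mu+1\subseteq M$ and ${}^{<\mu}M\subseteq M$. In a generic extension, the term refers to the $H_\theta$ of that extension. The union of an increasing $\mu$-sequence of $\mu$-models is a $\mu$-model. For $x\in Y\in M$ put
\[ M(x)=\{f(x)\mid f\in M\text{ is a function with domain }Y\}. \]
For a poset $\ro\in M$ and a generic filter $H\subseteq\ro$, let $M[H]$ be the set of interpretations by $H$ of the $\ro$-names in $M$.

\begin{fact}\label{fact-models}${}$
\begin{enumerate}
\item If $M$ is a $\mu$-model and $x\in Y\in M$, then $M(x)$ is a $\mu$-model. It is the least elementary substructure of $H_\theta$ that includes $M\cup\{x\}$.
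\item If $M$ is a $\mu$-model and $\ro\in M$ is $\mu^+$-closed, then $M[H]$ is a $\mu$-model in $V[H]$ for every generic $H\subseteq\ro$. Every $r\in\ro\cap M$ has an extension forcing that $M[H]$ and $M$ have the same ordinals.
\item If $\mu^{<\mu}=\mu$ and $S\subseteq\mu^+\cap\cof(\mu)$ is stationary, then every $z\in H_\theta$ belongs to a $\mu$-model $M$ with $\sup(M\cap\mu^+)\in S$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Given a formula $\varphi$ and functions $f_1,\dots,f_m\in M$ on $Y$, there is a function in $M$ which chooses, for each $y\in Y$, a witness to $\exists v\,\varphi(v,f_1(y),\dots,f_m(y))$ in $H_\theta$ when one exists. So $M(x)\prec H_\theta$ by the Tarski--Vaught test. If $\nu<\mu$ and $f_i\in M$ is a function on $Y$ for each $i<\nu$, then $y\mapsto\la f_i(y)\mid i<\nu\ra$ is in $M$. This gives closure, and the rest is clear.

(2) It is standard that $M\cup\{H\}\subseteq M[H]\prec H_\theta^{V[H]}$ (\cite[Chapter III]{She}). A sequence of fewer than $\mu$ elements of $M[H]$ is given by a sequence of names from $M$. That sequence of names is in $V$, hence in $M$, which gives closure. For the second statement, list the names in $M$ as $\la\dot a_i\mid i<\mu\ra$. Choose an increasing sequence of conditions $r_i\in M$, $i<\mu$, with $r_0=r$, such that $r_{i+1}$ either forces $\dot a_i$ not to be an ordinal or decides its value. A decided value is then in $M$. At a limit stage the sequence built so far belongs to $M$, and so has an upper bound in $M$. Any upper bound of the whole sequence is as required.

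(3) Take a continuous increasing chain $\la N_\alpha\mid\alpha<\mu^+\ra$ of elementary substructures of $H_\theta$ of size $\mu$, with $(\mu+1)\cup\{z\}\subseteq N_0$ and $\alpha\cup{}^{<\mu}N_\alpha\subseteq N_{\alpha+1}$. Club many $\alpha$ satisfy $N_\alpha\cap\mu^+=\alpha$. For such an $\alpha$ in $S$, let $M=N_\alpha$.
\end{proof}

\section{Mutual stationarity and forced end-extensions}\label{section-1}

We now prove Theorem \ref{thm-main}. Suppose that $V[G]$ is an extension by $\po(\vec\kappa)$ containing stationary sets $S_n\subseteq\kappa_n\cap\cof(\mu)$ and an algebra on $\kappa_\omega$. We look for an increasing chain of $\mu$-models $M_n$ such that
\begin{itemize}
\item $\sup(M_n\cap\kappa_n)\in S_n$,
\item $M_{n+1}\cap\kappa_n=M_n\cap\kappa_n$,
\item the part of the algebra below $\kappa_n$ is an element of $M_n$.
\end{itemize}
The ordinals below $\kappa_\omega$ in the union of such a chain form the required substructure.

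The set $S_n$ need not appear before the collapse $\Col(\kappa_n,<\kappa_{n+1})$, and that collapse turns $\kappa_{n+1}$ into a successor cardinal. However, $S_n$ and the part of the algebra below $\kappa_n$ already lie in some $V[G\uhr\beta_n]$ with $\beta_n<\kappa_{n+1}$, and there $\kappa_{n+1}$ is still strongly compact. We place $M_n$ in this model. We first show how to pass from one model of the chain to the next, and then assemble the chain.

\subsection{End-extensions from a strongly compact cardinal}

The first lemma is the only place where an ultrafilter is used. By a \emph{club name} we mean a name in $H_\theta$ which every condition forces to be a closed unbounded subset of $\kappa$.

\begin{lemma}\label{lem-pair}
Let $\kappa>\mu$ be strongly compact, and let $\ro$ be a poset forcing that $\kappa$ is regular and that $\dot S\subseteq\kappa$ is stationary. Let $M$ be a $\mu$-model containing $\kappa$, $\ro$ and $\dot S$. Then there is a pair $x=(r,\delta)\in\ro\times\kappa$ such that
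\begin{enumerate}
\item $r\force\check\delta\in\dot S\cap\dot C$ for every club name $\dot C\in M$,
\item $M(x)\cap\lambda=M\cap\lambda$ for every $\lambda\in M\cap\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each club name $\dot C$ let
\[ A(\dot C)=\{(r,\delta)\in\ro\times\kappa\mid r\force\check\delta\in\dot S\cap\dot C\}. \]
This set is nonempty because $\dot S$ is forced to be stationary. Given fewer than $\kappa$ club names $\dot C_i$, a name $\dot C$ for their intersection is again a club name, since $\kappa$ stays regular, and $A(\dot C)\subseteq\bigcap_iA(\dot C_i)$. So the sets $A(\dot C)$ generate a $\kappa$-complete filter on $\ro\times\kappa$. Extend it to a $\kappa$-complete ultrafilter $U$. By elementarity we can take $U\in M$. As $|M|<\kappa$, there is a pair
\[ x=(r,\delta)\in\bigcap(U\cap M). \]
If $\dot C\in M$ is a club name, then $A(\dot C)\in U\cap M$, and (1) follows.

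For (2), any $\xi\in M(x)\cap\lambda$ has the form $f(x)$ for some $f:\ro\times\kappa\to\lambda$ in $M$. By completeness, $f^{-1}\{\zeta\}\in U$ for a unique $\zeta<\lambda$. Both $\zeta$ and $f^{-1}\{\zeta\}$ are definable from $f$ and $U$, so they are in $M$. Hence $x\in f^{-1}\{\zeta\}$, and $\xi=\zeta\in M$.
\end{proof}

We want $\delta$ to be the supremum of the new model below $\kappa$. For this we add the proper initial segments of a cofinal sequence in $\delta$, rather than $\delta$ itself.

\begin{lemma}\label{lem-trim}
Let $\kappa>\mu$ be regular, with $|{}^i\eta|<\kappa$ for all $i<\mu$ and $\eta<\kappa$. Let $M$ be a $\mu$-model containing $\kappa$, and suppose that $\delta\in\kappa\cap\cof(\mu)$ lies in every club of $\kappa$ that belongs to $M$. Then there is a $\mu$-model $N$ with $M\subseteq N\subseteq M(\delta)$ and $\sup(N\cap\kappa)=\delta$.
\end{lemma}

\begin{proof}
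Choose an increasing cofinal function $c:\mu\to\delta$ in $M(\delta)$. For $i<\mu$ we have $c\uhr i\in{}^i\kappa\in M$, so we may define
\[ N=\bigcup_{i<\mu}M(c\uhr i). \]
By Fact \ref{fact-models}(1), this is an increasing union of $\mu$-models lying between $M$ and $M(\delta)$. Thus $N$ is a $\mu$-model. It includes the range of $c$, so $\sup(N\cap\kappa)\geq\delta$.

Conversely, an ordinal in $N\cap\kappa$ has the form $f(c\uhr i)$ for some $i<\mu$ and some $f:{}^i\kappa\to\kappa$ in $M$. By the assumption on $\kappa$, the set
\[ \{\alpha<\kappa\mid f[{}^i\eta]\subseteq\alpha\text{ for all }\eta<\alpha\} \]
is a club. It belongs to $M$, so it contains $\delta$. Taking $\eta=c(i)$ gives $f(c\uhr i)<\delta$.
\end{proof}

Together, the two lemmas give one step of the construction.

\begin{proposition}\label{prop-step}
Let $\kappa>\mu$ be strongly compact, and let $\ro$ be a $\mu^+$-closed poset forcing that $\kappa$ is regular and that $\dot S\subseteq\kappa\cap\cof(\mu)$ is stationary. Let $M$ be a $\mu$-model containing $\kappa$, $\ro$ and $\dot S$, and let $\lambda\in M\cap\kappa$. Then there is $q\in\ro$ such that, for every generic $H\ni q$, there is a $\mu$-model $N$ in $V[H]$ with
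\[ M[H]\subseteq N,\qquad N\cap\lambda=M\cap\lambda,\qquad \sup(N\cap\kappa)\in\dot S^H. \]
\end{proposition}

\begin{proof}
Take $x=(r,\delta)$ from Lemma \ref{lem-pair}. Since $r\in M(x)$, Fact \ref{fact-models}(2) gives $q\geq r$ forcing that $M(x)[H]$ and $M(x)$ have the same ordinals. Let $H\ni q$ be generic, and work in $V[H]$.

Every club of $\kappa$ in $M[H]$ is the interpretation of a club name in $M$. As $r\in H$, the ordinal $\delta$ lies in all these clubs and in $\dot S^H$. In particular it has cofinality $\mu$. For $i<\mu$ and $\eta<\kappa$, the set ${}^i\eta$ is the same as in $V$, where $\kappa$ is inaccessible, so it has size less than $\kappa$. Lemma \ref{lem-trim} therefore applies to $M[H]$. It gives a $\mu$-model $N$ with $\sup(N\cap\kappa)=\delta$ and
\[ M[H]\subseteq N\subseteq M[H](\delta)\subseteq M(x)[H]. \]
Finally, $M(x)[H]\cap\lambda=M(x)\cap\lambda=M\cap\lambda$, and so $N\cap\lambda=M\cap\lambda$.
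\end{proof}

\subsection{Chains of end-extensions along the collapse}

It is convenient to treat one cofinality at a time, with the iteration starting at its successor.

\begin{proposition}\label{prop-chain}
Let $\mu$ be regular with $\mu^{<\mu}=\mu$. Let $\vec\kappa=\la\kappa_n\mid n<\omega\ra$ be increasing, where $\kappa_0=\mu^+$ and $\kappa_n$ is strongly compact for $n\geq1$. Then $\po=\po(\vec\kappa)$ forces that every sequence of stationary sets $S_n\subseteq\kappa_n\cap\cof(\mu)$, $n<\omega$, is mutually stationary.
\end{proposition}

\begin{proof}
Suppose that in some extension $V[G]$ the sets $S_n$ and an algebra $\A$ on $\kappa_\omega$ are a counterexample. Let $\la f_i\mid i<\omega\ra$ be a complete set of Skolem functions for $\A$, and put
\[ F_n=\{(i,a,\xi)\in\omega\times\kappa_n^{<\omega}\times\kappa_n\mid f_i(a)=\xi\}. \]
By Fact \ref{fact-cuts}(2), there are $\beta_n\in(\kappa_n,\kappa_{n+1})$ and $\po\uhr\beta_n$-names $\dot S_n,\dot F_n$ for $S_n,F_n$. Since $\po$ is $\mu^+$-closed, the sequence $\la\beta_n,\dot S_n,\dot F_n\mid n<\omega\ra$ is in $V$. Fix $p\in\po$ forcing that these names arise in the way just described from a counterexample. We now return to $V$ and find an extension of $p$ that forces the opposite.

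Write $\qo_n=\po\uhr\beta_n$, and let $K_n$ denote a $\qo_n$-generic filter. From here on, $S_n$ and $F_n$ are the interpretations of $\dot S_n$ and $\dot F_n$ by $K_n$. If $p\uhr\beta_n\in K_n$, then $K_n$ can be extended to a $\po$-generic filter containing $p$. Regularity and stationarity pass to inner models, and $\po$ does not change $\cof(\mu)$. Hence
\begin{equation}\label{eq-stat}
p\uhr\beta_n\force_{\qo_n}\text{``$\kappa_n$ is regular and $\dot S_n\subseteq\kappa_n\cap\cof(\mu)$ is stationary''.}
\end{equation}

Let $z=(\po,p,\vec\kappa,\la\beta_n,\dot S_n,\dot F_n\mid n<\omega\ra)$. We choose conditions $q_n\in\qo_n$ and $\qo_n$-names $\dot M_n$ by recursion, so that $q_n\geq p\uhr\beta_n$, the sequence $\la q_n\mid n<\omega\ra$ is increasing in $\po$, and $q_n$ forces the following:
\begin{enumerate}
\item[(a)] $M_n$ is a $\mu$-model in $V[K_n]$ containing $z$ and $K_n$,
\item[(b)] $\sup(M_n\cap\kappa_n)\in S_n$,
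\item[(c)] if $n>0$, then $M_{n-1}\subseteq M_n$ and $M_n\cap\kappa_{n-1}=M_{n-1}\cap\kappa_{n-1}$.
\end{enumerate}
For $n=0$ let $q_0=p\uhr\beta_0$. In $V[K_0]$ we still have $\mu^{<\mu}=\mu$ and $\kappa_0=\mu^+$, so \eqref{eq-stat} and Fact \ref{fact-models}(3) provide $\dot M_0$.

Let $n>0$, take a generic $K_{n-1}\ni q_{n-1}$, and work in $V[K_{n-1}]$. By Fact \ref{fact-cuts}(1) and the Levy--Solovay theorem, $\kappa_n$ is strongly compact there. By Fact \ref{fact-cuts}(3), the remainder of $\qo_n$ is a $\mu^+$-closed poset. Let $\ro$ be its part above the condition given by $p\uhr\beta_n$, and regard $\dot S_n$ as an $\ro$-name. Both are definable from $z$, $n$ and $K_{n-1}$, so they belong to $M_{n-1}$. By \eqref{eq-stat}, Proposition \ref{prop-step} applies to $\ro$, $\dot S_n$ and $M_{n-1}$, with $\kappa=\kappa_n$ and $\lambda=\kappa_{n-1}$.

Take an $\ro$-generic filter $H$ containing the resulting condition, and let $M_n$ be the resulting model. Together, $K_{n-1}$ and $H$ determine a $\qo_n$-generic filter $K_n$ containing $q_{n-1}$ and $p\uhr\beta_n$, and $K_n\in M_{n-1}[H]\subseteq M_n$. So (a)--(c) hold in $V[K_n]$. Choose a name $\dot M_n$ for $M_n$, and a condition $q_n\in K_n$ that extends $q_{n-1}$ and $p\uhr\beta_n$ and forces (a)--(c). This completes the recursion.

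Let $q\in\po$ be an upper bound of the conditions $q_n$. It extends every $p\uhr\beta_n$, so $q\geq p$. In a generic extension by a filter containing $q$, let
\[ X=\kappa_\omega\cap\bigcup_{n<\omega}M_n. \]
By (c), $X\cap\kappa_n=M_n\cap\kappa_n$, so by (b), $\sup(X\cap\kappa_n)\in S_n$ for all $n$. Now let $i<\omega$, and let $a$ be a tuple from $X$ in the domain of $f_i$. For all large $n$ we have $a\in M_n$ and $(i,a,f_i(a))\in F_n$. By (a), $F_n\in M_n$, and therefore $f_i(a)\in M_n$. Thus $X$ is closed under the Skolem functions, and $X\prec\A$. This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\lambda_0=\omega$, let $\lambda_1<\lambda_2<\cdots$ be strongly compact, and let $G\subseteq\po(\vec\lambda)$ be generic. Then $\lambda_n=\aleph_n$ in $V[G]$. Fix $k<\omega$, and put $\mu=\lambda_k$ and $W=V[G_{k+1}]$.

In $W$ we have $\mu^+=\lambda_{k+1}$, and the cardinals $\lambda_n$ with $n\geq k+2$ are strongly compact by the Levy--Solovay theorem. Also $\mu^{<\mu}=\mu$ in $W$. This is trivial for $k=0$. For $k>0$ it holds in $V[G_k]$, because $\mu$ is inaccessible in $V$ and $\po_k$ is $\mu$-c.c.\ of size $\mu$, and it is preserved by the next collapse, which is $\mu$-closed.

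Finally, $V[G]$ is a generic extension of $W$ by the poset $\po(\la\lambda_n\mid n>k\ra)$ of $W$. By Proposition \ref{prop-chain}, applied in $W$, every sequence of stationary sets $S_n\subseteq\omega_n\cap\cof(\omega_k)$, $k<n<\omega$, in $V[G]$ is mutually stationary.
\end{proof}

\end{document}
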